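\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ca}{\mathrm{Cap}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title[Elementary lower bounds for Widom factors]{Elementary lower bounds for the Widom factors of equilibrium measures on $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31A15, 42C05, 41A17}
\keywords{Widom factors, equilibrium measure, orthogonal polynomials, extremal polynomials}

\begin{abstract}
Let $\mu_K$ be the equilibrium measure of a compact set $K\subset\mathbb{R}$ of positive capacity. A theorem of Alpan says that a monic polynomial of degree $n$ has norm at least $\ca(K)^n$ in $L^2(\mu_K)$. A short proof is given which uses nothing from potential theory except the definition of $\mu_K$. In particular, Frostman's theorem is not needed, because the zeros of a polynomial can be moved into the support of the measure without increasing the $L^1$ norm. An additional averaging gives the best lower bound in $L^p(\mu_K)$ for each $p>0$. For $p\geq1$ this bound was conjectured by Alpan and Zinchenko.
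\end{abstract}
\maketitle

\section{Introduction and results}

Let $K$ be a compact subset of $\mathbb{R}$. For a Borel probability measure $\nu$ on $K$, put
\[
I(\nu):=\iint\log|x-t|\,d\nu(x)\,d\nu(t)\in[-\infty,\infty).
\]
The set $K$ is non-polar if $I(\nu)>-\infty$ for some $\nu$. In this case the equilibrium measure $\mu_K$ is the probability measure on $K$ that maximizes $I$, and the logarithmic capacity is $\ca(K):=\exp I(\mu_K)$, see \cite{Ransford,saff}. It is clear from these definitions that $\supp(\mu_K)$ is infinite and has the same capacity as $K$.

Denote by $T_{n,K}$ the Chebyshev polynomial and by $P_n(\cdot;\mu_K)$ the monic orthogonal polynomial of degree $n$. Among monic polynomials of degree $n$, they have the least norm in $L^\infty(K)$ and in $L^2(\mu_K)$ respectively. The corresponding Widom factors are
\[
M_{n,K}:=\frac{\|T_{n,K}\|_{L^\infty(K)}}{\ca(K)^n},\qquad
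W_n(\mu_K):=\frac{\|P_n(\cdot;\mu_K)\|_{L^2(\mu_K)}}{\ca(K)^n}.
\]
Schiefermayr \cite{sif} showed that $M_{n,K}\geq2$. The inequality $W_n(\mu_K)\geq1$ is the main result of Alpan's paper \cite{alp17}. There it is first obtained for polynomial inverse images of an interval by means of Widom's theory \cite{widom}, and then for general sets by approximation.

The simplest earlier proof that we know of is also due to Alpan, see Theorem 1.2 in \cite{alp19}. It was extended to $L^p$ in Theorem 2.1 of \cite{az1}, and it also underlies the recent lower estimates in \cite{az3}. In that proof, Jensen's inequality reduces the problem to
\begin{equation}\label{frost}
\int\log|Q|\,d\mu_K\geq n\log\ca(K)\quad\text{for all monic $Q$ of degree $n$},
\end{equation}
and \eqref{frost} is quoted from Frostman's theorem. Thus the work is done by Frostman's theorem, whose first part is the same statement as \eqref{frost}. Its standard proof (see Theorem 3.3.4 in \cite{Ransford}) treats the points of $\supp(\mu_K)$ by a variation of the measure, properties of polar sets and semicontinuity of potentials. The remaining points are reached by the minimum principle for potentials, which in turn depends on the continuity principle and on the maximum principle for harmonic functions.

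We avoid \eqref{frost} by working with the $L^1$ norm. This norm is continuous in the zeros, and it is affine in each zero as long as that zero stays in a gap of the support. Hence it is enough to consider zeros from a dense subset of the support, and for these a single variation of the measure suffices. The result is Alpan's theorem in its full generality:

\begin{theorem}\label{thm1}
Let $K\subset\mathbb{R}$ be compact and non-polar, and let $n\in\mathbb{N}$. Every monic polynomial $Q$ of degree $n$ satisfies
\[
\|Q\|_{L^2(\mu_K)}\geq\|Q\|_{L^1(\mu_K)}\geq\ca(K)^n.
\]
In particular, $W_n(\mu_K)\geq1$.
\end{theorem}

\begin{remark}
The simplification concerns the complete argument, starting from the definition of $\mu_K$. Polar exceptional sets, semicontinuity, harmonic functions and the principles named above all disappear, and no potential is evaluated off the support. If Frostman's theorem is taken for granted, then the deduction in \cite{alp19} is shorter on the page. It also applies to planar sets, whereas ours uses that $K$ is real.

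We take the use of Jensen's inequality from \cite{alp19}. The variation of the measure is the classical one of Gauss and Frostman. The step that moves the zeros is a form of the familiar fact that mean distance is minimized at a median, and it parallels the well-known concavity of the Green function on the gaps of a real set.
\end{remark}

Alpan and Zinchenko raised the constant $1$ to the optimal value $\sqrt2$, see Theorem 3.1 in \cite{az1} and also Section 4 of \cite{az2}. Their argument uses the universal covering map of the complement of a finite gap set, the associated Blaschke product, and approximation of $K$ by such sets. In Problem 1 of \cite{az1} they conjectured the optimal constant in $L^p(\mu_K)$ for $1\leq p<\infty$. The case $n=1$ follows from Theorem 1 of Baernstein, Laugesen and Pritsker \cite{blp}. For polynomial inverse images of an interval, the conjecture was verified along a subsequence of degrees in Section 3 of \cite{az2}. We are not aware of an earlier proof of the general case. It follows from our argument and one averaging step, even for all $p>0$:

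\begin{theorem}\label{thm2}
Let $K\subset\mathbb{R}$ be compact and non-polar, $n\in\mathbb{N}$ and $0<p<\infty$. Every monic polynomial $Q$ of degree $n$ satisfies
\begin{equation}\label{sharp}
\frac{\int|Q|^p\,d\mu_K}{\ca(K)^{np}}\geq\frac1\pi\int_0^\pi|2\cos\theta|^p\,d\theta
=\frac{2^p}{\sqrt\pi}\,\frac{\Gamma\left(\frac{p+1}2\right)}{\Gamma\left(\frac p2+1\right)}.
\end{equation}
For all $n$ and $p$, equality holds if $K=[-2,2]$ and $Q(2\cos\theta)=2\cos n\theta$.
\end{theorem}

In particular we recover the bound of Alpan and Zinchenko, without covering maps or approximation of $K$, together with that of Schiefermayr:

\begin{corollary}\label{cor}
If $K\subset\mathbb{R}$ is compact and non-polar, then $W_n(\mu_K)\geq\sqrt2$ and $M_{n,K}\geq2$ for all $n\in\mathbb{N}$.
\end{corollary}

Section 2 contains the proofs. The proof of Theorem \ref{thm1} is independent of everything that follows it.

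\section{Proofs}

We write $\mu:=\mu_K$, $S:=\supp(\mu)$ and
\[
u(t):=\int\log|x-t|\,d\mu(x),\qquad t\in S.
\]
The kernel $\log|x-t|$ is bounded above on $S\times S$ and $I(\mu)$ is finite. Hence the kernel belongs to $L^1(\mu\times\mu)$, and $\int u\,d\mu=I(\mu)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The first inequality is the Cauchy--Schwarz inequality. Since $|x-z|\geq|x-\mathrm{Re}\,z|$ for real $x$, the second one follows once we show that the continuous function
\[
F(t_1,\ldots,t_n):=\int|x-t_1|\cdots|x-t_n|\,d\mu(x)
\]
is at least $\ca(K)^n$ on $\mathbb{R}^n$.

\emph{Step 1: it suffices to consider $S^n$.} Suppose that $t_j\notin S$, and let $J$ be the closure of the component of $\mathbb{R}\setminus S$ containing $t_j$. For each $x\in S$, the function $t\mapsto|x-t|$ is affine on $J$. So $F$ is a nonnegative affine function of its $j$-th variable on the interval or half-line $J$. It is therefore smallest at a finite endpoint of $J$, which is a point of $S$. Thus $t_1,\ldots,t_n$ can be moved into $S$, one at a time, without increasing $F$.

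\emph{Step 2: the bound on $S^n$.} Let $A:=\{t\in S:u(t)<I(\mu)\}$ and $f:=\mu(A)-\mathbf{1}_A$. For $0<\varepsilon<1$, $(1+\varepsilon f)\mu$ is a probability measure on $K$. By maximality of $I(\mu)$,
\[
0\geq I\big((1+\varepsilon f)\mu\big)-I(\mu)=2\varepsilon\int_A\big(I(\mu)-u\big)\,d\mu+O(\varepsilon^2).
\]
The integrand is positive on $A$, so dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\mu(A)=0$. Hence $S\setminus A$ is dense in $S$. For $t_1,\ldots,t_n\in S\setminus A$, Jensen's inequality gives
\[
F(t_1,\ldots,t_n)\geq e^{u(t_1)+\cdots+u(t_n)}\geq e^{nI(\mu)}=\ca(K)^n.
\]
By continuity of $F$, the same bound holds on all of $S^n$.
\end{proof}

For the second theorem, let $\omega$ be the arcsine measure on $[-2,2]$, that is, the image of $d\theta/\pi$ on $[0,\pi]$ under $\theta\mapsto2\cos\theta$. We need the classical formula
\begin{equation}\label{green}
g(y):=\int\log|y-s|\,d\omega(s)=
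\begin{cases}
0,&|y|\leq2,\\
\operatorname{arcosh}(|y|/2),&|y|>2,
\end{cases}
\end{equation}
for real $y$. To check it, write $y=z+1/z$ with $z\in\mathbb{C}$ and $|z|\geq1$. Then $|y-2\cos\theta|=|z-e^{i\theta}|\,|z-e^{-i\theta}|/|z|$. The mean of $\log|z-e^{i\theta}|$ over the circle is $\log|z|$, so $g(y)=\log|z|$.

Below we integrate over dilations of $\omega$. This is suggested by the known representation of the Ullman distribution as a mixture of arcsine measures. That distribution solves the equilibrium problem in an external field proportional to $|x|^p$, see Section IV.5 in \cite{saff}, but we use none of its properties.

\begin{proof}[Proof of Theorem \ref{thm2}]
After a dilation we may assume that $\ca(K)=1$. Replacing the coefficients of $Q$ by their real parts does not increase $|Q|$ on $\mathbb{R}$, so we may also assume that $Q$ is real.

We first derive \eqref{frost} from the previous proof. Let $0<q\leq1$ and replace each factor $|x-t_j|$ in $F$ by $|x-t_j|^q$. In Step 1 the function is now nonnegative and concave on $J$, so it is still smallest at a finite endpoint. In Step 2, Jensen's inequality gives the lower bound $\exp(q\sum_ju(t_j))\geq1$. Therefore
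\[
\int\frac{|R|^q-1}{q}\,d\mu\geq0
\]
for every monic polynomial $R$ of degree $n$. As $q\downarrow0$, the integrand decreases from the bounded function $|R|-1$ to $\log|R|$. By monotone convergence,
\begin{equation}\label{log}
\int\log|R|\,d\mu\geq0.
\end{equation}

Let $r>0$. The function $\log|Q(x)-rs|$ is bounded above on $S\times[-2,2]$, so the definition of $g$ and Fubini's theorem give
\begin{equation}\label{fub}
\int g\left(\frac{Q(x)}r\right)d\mu(x)=\log\frac1r+\iint\log|Q(x)-rs|\,d\mu(x)\,d\omega(s).
\end{equation}
Each $Q-rs$ is monic of degree $n$, so the double integral is nonnegative by \eqref{log}. Since also $g\geq0$, we obtain
\begin{equation}\label{key}
\int g\left(\frac{Q(x)}r\right)d\mu(x)\geq\max\left\{\log\frac1r,\,0\right\}.
\end{equation}
By scaling, for all $y\in\mathbb{R}$ we have
\[
\int_0^\infty g(y/r)\,r^{p-1}\,dr=c_p|y|^p,\qquad\text{where }c_p:=\int_0^{1/2}g(1/r)\,r^{p-1}\,dr,
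\]
and $0<c_p<\infty$ by \eqref{green}. Multiply \eqref{key} by $r^{p-1}$ and integrate over $r>0$. By Tonelli's theorem,
\begin{equation}\label{last}
c_p\int|Q|^p\,d\mu\geq\int_0^1r^{p-1}\log\frac1r\,dr=\frac1{p^2}.
\end{equation}

To identify the constant, repeat this computation with $\omega$ in place of $\mu$ and $x$ in place of $Q(x)$. Then \eqref{key} is an equality for every $r$. Indeed, for $r\geq1$ both sides vanish, and for $r<1$ the double integral in \eqref{fub} equals $\int g(rs)\,d\omega(s)=0$. Hence $c_p\int|x|^p\,d\omega(x)=1/p^2$. Comparing with \eqref{last}, we get
\[
\int|Q|^p\,d\mu\geq\int|x|^p\,d\omega(x)=\frac1\pi\int_0^\pi|2\cos\theta|^p\,d\theta.
\]
This is \eqref{sharp}, the last expression there being Euler's beta integral.

Finally, $[-2,2]$ has capacity $1$ and equilibrium measure $\omega$, see e.g. \cite{saff}. The functions $|2\cos n\theta|^p$ and $|2\cos\theta|^p$ have the same integral over $[0,\pi]$, which gives the statement on equality.
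\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p=2$ the right side of \eqref{sharp} equals $2$, so the choice $Q=P_n(\cdot;\mu_K)$ gives $W_n(\mu_K)\geq\sqrt2$. The choice $Q=T_{n,K}$ gives
\[
M_{n,K}\geq\left(\frac1\pi\int_0^\pi|2\cos\theta|^p\,d\theta\right)^{1/p}
\]
for every $p>0$, and the right side tends to $2$ as $p\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alp17}Alpan, G.: Orthogonal polynomials associated with equilibrium measures on $\mathbb{R}$, Potential Anal., \textbf{46}, 393--401 (2017)

\bibitem{alp19}Alpan, G.: Szeg\H{o}'s condition on compact subsets of $\mathbb{C}$, J. Approx. Theory, \textbf{245}, 130--136 (2019)

\bibitem{az1}Alpan, G., Zinchenko, M.: Sharp lower bounds for the Widom factors on the real line, J. Math. Anal. Appl., \textbf{484}, 123729 (2020), arXiv:1907.12492

\bibitem{az2}Alpan, G., Zinchenko, M.: On the Widom factors for $L_p$ extremal polynomials, J. Approx. Theory, \textbf{259}, 105480 (2020), arXiv:2005.09114

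\bibitem{az3}Alpan, G., Zinchenko, M.: A four-way Szeg\H{o} theorem for $L^p$ extremal polynomials on subsets of $\mathbb{R}$, Preprint (2026), arXiv:2608.17321

\bibitem{blp}Baernstein II, A., Laugesen, R.S., Pritsker, I.E.: Moment inequalities for equilibrium measures in the plane, Pure Appl. Math. Q., \textbf{7}, 47--82 (2011)

\bibitem{Ransford}Ransford, T.: Potential theory in the complex plane, Cambridge University Press, Cambridge (1995)

\bibitem{saff}Saff, E.B., Totik, V.: Logarithmic potentials with external fields, Springer-Verlag, Berlin (1997)

\bibitem{sif}Schiefermayr, K.: A lower bound for the minimum deviation of the Chebyshev polynomial on a compact real set, East J. Approx., \textbf{14}, 223--233 (2008)

\bibitem{widom}Widom, H.: Extremal polynomials associated with a system of curves in the complex plane, Adv. Math., \textbf{3}, 127--232 (1969)

\end{thebibliography}
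\end{document}
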